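\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\CGEFA}{\textsc{C-GEF-Allocation}}

\title{Graph-Envy-Free Allocations, Piece by Piece}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible resources is \emph{graph-envy-free} if no agent
prefers the bundle of an out-neighbor in a given social network to its own.
Bredereck, Kaczmarczyk, and Niedermeier proved that, for identical preferences,
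finding a complete graph-envy-free allocation is fixed-parameter tractable with
respect to the number~$m$ of resources plus the maximum out-degree~$\Delta$.
Their proof passes through a directed and colored variant of \textsc{Subgraph
Isomorphism}.

We give a one-page proof that uses no outside result. Every graph-envy-free
allocation splits into graph-envy-free pieces that simple branching finds, and
any pieces with disjoint resources can be put together, even if they share
agents. The proof works for arbitrary monotonic additive preferences. This
extension also corrects a hardness claim in the same paper.
\end{abstract}

\section{Introduction}

Suppose that a small firm hands out identical vouchers. Its three partners
compare themselves with one another, and one of them also keeps an eye on two
assistants. The assistants make no comparisons. Giving one voucher to each
partner and one to the first assistant causes no envy, and neither does the same
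scheme with the second assistant. A firm with eight vouchers can carry out both
schemes at once. It does not matter that the partners take part in both: whoever
is content with each of two rounds of rewards is content with their total.

We show that this remark leads to a short algorithm for fair allocation in
social networks. One can look for the parts of a solution independently,
remembering which resources each part uses and ignoring where in the network it
lies.

\paragraph*{Related Work}
Envy along the edges of a network was studied for divisible resources by Abebe,
Kleinberg, and Parkes~\cite{AKP} and by Bei, Qiao, and Zhang~\cite{BQZ}. The
model for indivisible resources considered here is that of Bredereck,
Kaczmarczyk, and Niedermeier~\cite{BKN}.\footnote{All theorem numbers and
comments concerning~\cite{BKN} refer to the arXiv version of November~2020. We
have not compared it with the later journal version.} Eiben et al.~\cite{EGHO}
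analyzed networks of small treewidth or clique-width, and Misra and
Nayak~\cite{MN} analyzed undirected networks with $0/1$ preferences.

The central algorithmic result of~\cite{BKN}, Theorem~3 there, is
fixed-parameter tractability with respect to $m+\Delta$ for identical
preferences. Its proof, the only one we know of, contracts the strongly
connected components of the network, applies a data reduction rule, and guesses
a weighted acyclic graph describing the whole solution. Locating this graph in
the network is expressed as \textsc{Directed Colored Subgraph Isomorphism}.
Gadgets then remove the directions and the colors, and the resulting instance is
solved by the random separation method of Cai, Chan, and Chan~\cite{CCC}.

Our tools are all familiar. It is folklore that envy-free allocations of
disjoint resources can be added up; cake-cutting protocols such as that of Aziz
and Mackenzie~\cite{AM} depend on this. Bentert et al.~\cite{BBDJK} branch on
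the next resource given to an envious agent in order to repair a given
allocation. Growing a solution through the neighborhoods of a bounded-degree
graph (see, e.g.,~\cite{KS}) and dynamic programming over subsets~\cite{CFK} are
standard techniques.

\paragraph*{Our Contributions}
We prove Theorem~3 of~\cite{BKN} from a single short splitting lemma
(Lemma~\ref{lem:split}). None of the steps of the earlier proof is needed. The
algorithm is deterministic, has an explicit running time, and does not require
the preferences to be identical (Theorem~\ref{thm:main}).

The last point conflicts with one of the claims of~\cite[Theorem~2]{BKN}, namely
W[1]-hardness with respect to $m+\Delta$ for $0/1$ preferences. We locate the
error in the reduction behind that claim. To make clear what remains true, we
also give short proofs of the other claims of~\cite[Theorems~1 and~2]{BKN}.
These proofs are independent of the proof of Theorem~\ref{thm:main}.

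\paragraph*{Organization}
Sections~\ref{sec:def} and~\ref{sec:model} set up the problem.
Section~\ref{sec:alg} proves the main theorem, Section~\ref{sec:hard} treats the
hardness results, and Section~\ref{sec:concl} concludes.

\section{Basic Definitions}\label{sec:def}

Let $\A$ be a set of $n\ge1$ agents, listed in a fixed order, and let $\R$ be a
set of $m\ge1$ resources. Preferences are \emph{monotonic additive}: agent~$a$
has a non-negative integer utility~$u_a(r)$ for each resource~$r$, and
$u_a(X)=\sum_{r\in X}u_a(r)$ for $X\subseteq\R$. They are \emph{identical} if
$u_a$ does not depend on~$a$, and \emph{$0/1$} if every $u_a(r)$ is $0$ or~$1$.
The social network is a directed graph $\G=(\A,\E)$, the \emph{attention graph},
with maximum out-degree~$\Delta$.

We treat allocations as sets, so that we can take their unions and differences.

\begin{definition}
An \emph{allocation} is a set $\pi\subseteq\A\times\R$ in which each resource
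occurs at most once. The \emph{bundle} of agent~$a$ is
$\pi(a)=\{r:(a,r)\in\pi\}$, and $\R(\pi)$ is the set of resources occurring
in~$\pi$. The allocation is \emph{complete} if $\R(\pi)=\R$.
\end{definition}

\begin{definition}
Agent~$a$ \emph{envies} agent~$b$ under~$\pi$ if $(a,b)\in\E$ and
$u_a(\pi(a))<u_a(\pi(b))$. An allocation under which nobody envies anybody is
\emph{(weakly) graph-envy-free}, or \emph{fair} for short.
\end{definition}

Fairness always refers to the whole attention graph, also for incomplete
allocations. It can be tested in polynomial time by inspecting every arc.

A problem is \emph{fixed-parameter tractable} with respect to a parameter~$p$ if
its instances~$I$ can be solved in $f(p)\cdot|I|^{O(1)}$ time, with $f$
computable. For the hardness results only, we use that \textsc{Clique} (does a
given graph contain $k$ pairwise adjacent vertices?) is NP-hard, and W[1]-hard
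with respect to~$k$; see~\cite{CFK}.

\section{Model and Discussion}\label{sec:model}

We study the following search problem from~\cite{BKN}.

\begin{quote}
\CGEFA\\
\textbf{Input:} Agents~$\A$, resources~$\R$, utilities $(u_a)_{a\in\A}$, and an
attention graph~$\G$.\\
\textbf{Task:} Output a complete fair allocation, or report that none exists.
\end{quote}

The introductory example is an instance of the following fact.

\begin{observation}\label{obs:union}
If $\sigma$ and $\tau$ are fair allocations with
$\R(\sigma)\cap\R(\tau)=\emptyset$, then $\sigma\cup\tau$ is a fair allocation.
\end{observation}
\begin{proof}
For each arc $(a,b)$, add the inequalities $u_a(\sigma(a))\ge u_a(\sigma(b))$
and $u_a(\tau(a))\ge u_a(\tau(b))$.
\end{proof}

A subgraph isomorphism must place the different parts of a solution on different
agents. Observation~\ref{obs:union} shows that the allocation problem makes no
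such demand, and this is the source of our simplification.

\section{Finding Weakly Graph-Envy-Free Allocations}

Table~\ref{tab:results} summarizes this section. We begin with the algorithm.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
attention graph & preferences & $m$ & $\Delta$ & $m+\Delta$\\
\midrule
general & any of the four types & W[1]-h (Th.~\ref{thm:hard})
 & p-NP-h (Th.~\ref{thm:hard}) & FPT (Th.~\ref{thm:main})\\
strongly connected & $0/1$ or additive & W[1]-h (Cor.~\ref{cor:scc})
 & p-NP-h (Cor.~\ref{cor:scc}) & FPT (Th.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Results for \CGEFA{}, by parameter. The four types of preferences are
identical $0/1$, identical, $0/1$, and additive. ``p-NP-h'' means NP-hard for a
constant parameter value.}
\label{tab:results}
\end{table}

\subsection{Few Resources and Small Maximum Out-Degree}\label{sec:alg}

We grow allocations one resource at a time, allowing only a few agents to
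receive the next resource.

\begin{definition}
The \emph{candidates} of an allocation~$\sigma$ are defined as follows.
\begin{itemize}
\item If $\sigma$ is not fair, then its only candidate is the first agent that
envies somebody under~$\sigma$.
\item If $\sigma$ is fair, then its candidates are all out-neighbors of
agents~$a$ with $\sigma(a)\ne\emptyset$.
\end{itemize}
\end{definition}

If this growth gets stuck inside a fair allocation, then that allocation splits
into two fair parts.

\begin{lemma}\label{lem:split}
Let $\pi$ be a fair allocation, let $\sigma\subseteq\pi$, and let
$\tau=\pi\setminus\sigma$. If $\tau$ gives nothing to any candidate of~$\sigma$,
then both $\sigma$ and $\tau$ are fair.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ is not fair. Then its candidate~$a$ envies some agent~$b$
under~$\sigma$. Since $\tau(a)=\emptyset$, we have $\pi(a)=\sigma(a)$, while
$\pi(b)\supseteq\sigma(b)$. So $a$ envies~$b$ under~$\pi$, a contradiction.
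Hence $\sigma$ is fair.

Now consider any arc $(a,b)$. If $\sigma(a)\ne\emptyset$, then $b$ is a
candidate, so $\tau(b)=\emptyset$. If $\sigma(a)=\emptyset$, then
\[
u_a(\tau(a))=u_a(\pi(a))\ge u_a(\pi(b))\ge u_a(\tau(b)).
\]
In neither case does $a$ envy~$b$ under~$\tau$.
\end{proof}

\begin{theorem}\label{thm:main}
\CGEFA{} with monotonic additive preferences can be solved in
$\bigl(2m^2(\Delta+1)\bigr)^m\cdot|I|^{O(1)}$ time. In particular, \CGEFA{} with
identical preferences is fixed-parameter tractable with respect to $m+\Delta$.
\end{theorem}
\begin{proof}
The algorithm has two steps.
\begin{enumerate}
\item \emph{Grow.} Start a list~$\Ls$ with the $nm$ allocations that consist of
a single pair. For each $\sigma$ that enters~$\Ls$, each candidate~$a$
of~$\sigma$, and each resource $r\notin\R(\sigma)$, add $\sigma\cup\{(a,r)\}$
to~$\Ls$. Call the fair members of~$\Ls$ \emph{pieces}.
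\item \emph{Combine.} Set $T[\emptyset]=\emptyset$ and go through the nonempty
sets $X\subseteq\R$ in order of size. If there is a piece~$\sigma$ such that
$\R(\sigma)\subseteq X$ and $T[X\setminus\R(\sigma)]$ is defined, then choose
one and set
\[
T[X]=\sigma\cup T[X\setminus\R(\sigma)].
\]
Output $T[\R]$ if it is defined, and report that there is no solution otherwise.
\end{enumerate}

\paragraph*{Correctness.}
By Observation~\ref{obs:union} and induction, every defined entry~$T[X]$ is a
fair allocation of exactly the resources in~$X$.

Conversely, we show by induction on~$|\pi|$ that $T[\R(\pi)]$ is defined for
every fair allocation~$\pi$. This holds for $\pi=\emptyset$. Otherwise, let
$\sigma$ be a largest member of~$\Ls$ contained in~$\pi$; one exists because
$\Ls$ contains all single pairs. Then $\pi\setminus\sigma$ contains no pair
$(a,r)$ with $a$ a candidate of~$\sigma$, as $\sigma\cup\{(a,r)\}$ would be a
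larger such member. By Lemma~\ref{lem:split}, $\sigma$ is a piece and
$\pi\setminus\sigma$ is fair. So $T[\R(\pi)\setminus\R(\sigma)]$ is defined by
induction, and Step~2 defines $T[\R(\pi)]$.

\paragraph*{Running time.}
An allocation has at most $\max\{1,m\Delta\}$ candidates, and thus at most
$m^2(\Delta+1)$ extensions in Step~1. Hence
\[
|\Ls|\le\sum_{i=1}^{m}nm\bigl(m^2(\Delta+1)\bigr)^{i-1}
\le n\bigl(m^2(\Delta+1)\bigr)^m .
\]
Step~1 takes polynomial time per member of~$\Ls$, and Step~2 scans~$\Ls$ at most
$2^m$ times.
\end{proof}

\subsection{Neither Parameter Suffices Alone}\label{sec:hard}

Theorem~2 of~\cite{BKN} asserts, among other things, that \CGEFA{} with $0/1$
preferences is W[1]-hard with respect to $m+\Delta$. By Theorem~\ref{thm:main},
this assertion would imply $\mathrm{FPT}=\mathrm{W[1]}$. The error lies in the
bound on the out-degree in the reduction from \textsc{Clique} given there. The
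agent representing a vertex~$v$ receives one outgoing arc for every edge at~$v$,
and one more into a separator gadget. Its out-degree is therefore $\deg(v)+1$,
which is bounded neither by three, as stated, nor by a function of the clique
size.

The hardness claims for each single parameter are true. The next statement
is~\cite[Theorem~1]{BKN}. We use the reduction from that paper without its root
component, which a counting argument makes unnecessary.

\begin{theorem}\label{thm:hard}
For identical $0/1$ preferences, \CGEFA{} is W[1]-hard with respect to~$m$, and
it is NP-hard for $\Delta\le2$.
\end{theorem}
\begin{proof}
Take a \textsc{Clique} instance with graph $(V,F)$ and $2\le k<|V|$, and let
$\ell\ge k^2$ be an integer.

\paragraph*{Construction.}
For each vertex~$v$, create a directed cycle~$Z_v$ of $\ell$ agents. For each
edge $\{v,w\}$, create one agent with an incoming arc from~$Z_v$ and one
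from~$Z_w$. There are $m=k\ell+\binom k2$ resources, each of utility one to
everybody. If we choose $\ell=k^2$, then $m$ depends only on~$k$. If we choose
$\ell=|V|^2$, then the arcs leaving each cycle can start at distinct agents, so
that $\Delta\le2$. Both versions take polynomial time.

\paragraph*{Correctness.}
Given a clique of size~$k$, hand one resource to each agent created for its
vertices and edges. This allocation is complete. It is fair because every
in-neighbor of an agent with a resource also has one.

Conversely, take a complete fair allocation. All agents of~$Z_v$ hold the same
number~$x_v$ of resources, and the agent of an edge $\{v,w\}$ holds at most
$\min\{x_v,x_w\}\le x_vx_w$. Let $s=\sum_v x_v$. From $s\ell\le m<(k+1)\ell$ we
get $s\le k$, and so
\[
m\le s\ell+\sum_{\{v,w\}\in F}x_vx_w
\le s\ell+\frac{s^2-\sum_v x_v^2}{2}
\le s\ell+\binom s2\le m.
\]
All four inequalities are thus equalities. The fourth gives $s=k$, the third
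gives $x_v\in\{0,1\}$ for all~$v$, and the second shows that the $k$ vertices
with $x_v=1$ are pairwise adjacent.
\end{proof}

A small addition recovers the remaining claims of~\cite[Theorem~2]{BKN}.

\begin{corollary}\label{cor:scc}
For $0/1$ preferences and strongly connected attention graphs, \CGEFA{} is
W[1]-hard with respect to~$m$, and it is NP-hard for $\Delta\le3$.
\end{corollary}
\begin{proof}
Let $a_1,\dots,a_n$ be the agents constructed above, and note that
$n\ge(k+1)\ell>m$. Add a directed cycle of agents $b_1,\dots,b_n$ who value
every resource at one, and add agents $z_1,\dots,z_n$ who value every resource
at zero. For each~$i$, add the arcs $(a_i,b_i)$, $(b_i,z_i)$, and $(z_i,a_i)$.
The graph is now strongly connected, each old out-degree has grown by one, and
the new agents have out-degree at most two.

In a fair allocation, the agents~$b_i$ all hold equally many resources, hence
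none. Then no~$z_i$ holds a resource either, since $b_i$ would envy it.
Conversely, if the new agents hold nothing, then no new arc causes envy. The two
instances therefore have the same solutions.
\end{proof}

\section{Conclusion}\label{sec:concl}

Tractability for few resources and small out-degree rests on two properties of
the preferences. Monotonicity lets us split a fair allocation into locally grown
pieces, and additivity lets us join any pieces with disjoint resources. Whether
the agents agree on the values plays no role. Our running time has the form
$(m+\Delta)^{O(m)}\cdot|I|^{O(1)}$. We leave open whether
$2^{O(m)}\cdot|I|^{O(1)}$ time is achievable when $\Delta$ is constant.

\end{document}
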